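\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\algrenewcommand\algorithmicforall{\textbf{foreach}}

\title{Weighted Matching in Three, Five, and Any Number of Passes\\ Over Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the approximation ratio for maximum matching in the semi-streaming
model grows with the number of passes. Our main result is a single deterministic
polynomial-time algorithm that, for every $k\ge1$ and $\eps>0$, makes $k$ passes
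and has ratio $\rho_k-\eps$, where
\[
  \rho_k = 1-\binom{2j}{j}4^{-j}\ \ge\ 1-\sqrt{\frac{2}{\pi k}}\,,
  \qquad j=\lceil k/2\rceil .
\]
The guarantee holds for weighted, non-bipartite graphs, and it improves the
published bounds at both ends of the range of $k$:
\begin{itemize}
\item Three passes give $5/8-\eps$. The previous ratios were $11/18$ for
  unweighted bipartite graphs, $2-\sqrt2$ for unweighted general graphs, and
  $1/2$ for weighted general graphs.
\item Five passes give $11/16-\eps$, which is beyond the limit $2/3$ of
  algorithms based on augmenting paths of length three. Kale and
  Tirodkar~\cite{kt} need $4/(3\eps)$ passes to come within $\eps$ of that limit.
\item A $(1-\eps)$-approximate maximum weight matching takes
  $\lceil 1/\eps^2\rceil$ passes. This settles the weighted case of a question
  of Assadi~\cite{assadi}, where the best bound was $O(\log(1/\eps)/\eps^2)$,
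  due to Chen~\cite{chen}.
\end{itemize}
We also give a two-pass $(2-\sqrt2-\eps)$-approximation algorithm for weighted
general graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A semi-streaming algorithm~\cite{fkmsz} reads the edges of an $n$-vertex graph in
an adversarial order, possibly several times, and has $O(n\polylog n)$ bits of
memory. One greedy pass finds a $(1/2)$-approximate matching, and Assadi, Jiang,
and Xiang~\cite{ajx} recently proved that one pass cannot give a better constant.
It remains to understand what each further pass buys. This question has been
approached from two ends. Konrad, Magniez, and Mathieu~\cite{kmm} beat $1/2$ in
two passes, and Kale and Tirodkar~\cite{kt} and
others~\cite{ehm,konrad,fs,abr} improved the ratios for two and three passes.
Each of those algorithms is designed for one number of passes, and the
guarantees usually weaken when the graph has odd cycles. At the other end, a
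$(1-\eps)$-approximation takes $O(1/\eps^2)$ passes in bipartite
graphs~\cite{alt} and, by very recent work, in unweighted general
graphs~\cite{chen}. Those bounds say nothing useful about five or ten passes. In
this work we give one algorithm, with one explicit ratio, for every number of
passes. Its ratio is the same with or without odd cycles and weights.

\paragraph{Technical overview:}
For bipartite graphs the whole algorithm is the following rule. In pass $t$, keep
an edge if the degrees of its endpoints among the kept edges add up to less than
$2t$ and neither degree has reached $k+1$. The analysis does not look at
augmenting paths. Each kept edge is worth one unit, and its endpoints take shares
of that unit. In pass $t$, a vertex of degree $d$ takes the probability that
$d-t+S\ge0$, where $S$ is a simple random walk with one step for each of the
passes $t,\dots,k$. The walk is symmetric, so the two shares add up to at most one
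whenever the rule keeps the edge. Shares fall from each pass to the next, and the
amount released pays once per pass for every edge of an optimal matching. The
total loss is the expected distance of the walk from its start.

This rule fails on general graphs, because a triangle kept with high multiplicity
looks like a large matching and is not one. We therefore let a new edge add only
a tiny load to its endpoints, and only once. An optimal edge may now be stored
without being paid for. To repair this, after each pass we add to the loads one
suitably weighted maximum matching of the stored edges. In the end the loads
consist of $k$ matchings and a thin remainder, and such a sum satisfies the
constraints for small odd sets. Weights are handled by applying the rule at every
weight level. Keeping the levels of each vertex sorted makes the state small.

\paragraph{Our results:}
\Cref{tab:1} lists the results for a few passes, and \Cref{tab:2} those for many
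passes. All our algorithms are deterministic, and they remain correct if the
order of the stream changes between passes.

We do not determine the best possible ratio for any $k\ge2$, and we do not
improve the exponent in $1/\eps^2$. For two passes we only extend the published
unweighted ratio to weighted graphs.

\begin{table}[ht]
\caption{Ratios in a few passes, ignoring an arbitrarily small $\eps$. The middle
columns give the best published ratios that we know of.}
\label{tab:1}
\begin{center}
\begin{tabular}{|c|l|l|l|l|}
\hline
Passes & Bipartite & General & Weighted general & This work (all three)\\
\hline\hline
2 & $0.585$~\cite{konrad} & $0.585$~\cite{abr} & $0.5$~\cite{ps}
  & $0.585$ (Appendix~\ref{sec:two})\\ \hline
3 & $0.611$~\cite{fs} & $0.585$~\cite{abr} & $0.5$~\cite{ps}
  & $0.625$ (\Cref{sec:main})\\ \hline
5 & $0.611$~\cite{fs} & $0.585$~\cite{abr} & $0.5$~\cite{ps}
  & $0.6875$ (\Cref{sec:main})\\ \hline
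\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Multi-pass algorithms; see \Cref{sec:multi}.}
\label{tab:2}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Graph & Result & Ratio & Passes\\ \hline\hline
Bipartite & Assadi, Liu, and Tarjan~\cite{alt} & $1-\eps$ & $O(1/\eps^2)$\\ \hline
Triangle-free & Kale and Tirodkar~\cite{kt} & $2/3-\eps$ & $2/(3\eps)$\\ \hline
General & Kale and Tirodkar~\cite{kt} & $2/3-\eps$ & $4/(3\eps)$\\
 & Chen~\cite{chen} & $1-\eps$ & $O(1/\eps^2)$\\ \hline
Weighted general & Assadi~\cite{assadi} (randomized) & $1-\eps$ & $O((\log n)/\eps)$\\
 & Chen~\cite{chen} & $1-\eps$ & $O(\log(1/\eps)/\eps^2)$\\
 & This work & above $2/3$ & $5$\\
 & This work & $1-\eps$ & $\lceil 1/\eps^2\rceil$\\ \hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Note on the closest work}
Chen~\cite{chen} reduces each step of an optimization method to a near-optimal
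matching on a sparse subgraph and a crude matching on the remaining edges. Our
matching between passes follows the same division of labor. We need neither his
cut partition nor small step sizes, and this is what makes our bound meaningful
for three passes. His space bound has a better dependence on $\eps$ than ours.

Several other ingredients are borrowed. Thresholds on degree sums come from
edge-degree constrained subgraphs~\cite{bs,bernstein}, and Feldman and
Szarf~\cite{fs} were the first to gain in few passes by storing more than a
maximal matching in the first pass. Random-walk potentials go back to Cover's
work on prediction~\cite{cover}. Weight levels are the unfolding of Kao, Lam,
Sung, and Ting~\cite{klst}, which Bernstein, Dudeja, and Langley~\cite{bdl} use
to add weights to bipartite algorithms. Rejecting edges of small relative gain is
the device of Paz and Schwartzman~\cite{ps}. That large odd sets can be ignored
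at a small cost is folklore.

\subsection{Related Work}
When the vertices of one side of a bipartite graph arrive together with all their
edges, Kapralov~\cite{kapralov} obtains ratio $1-e^{-k}k^k/k!$ in $k$ passes by
water-filling. Our theorem is an analogue for edge arrivals in general graphs.
For large $k$ it reaches any given ratio with about four times as many passes.

McGregor~\cite{mcgregor} gave the first $(1-\eps)$-approximation for general
graphs whose number of passes depends only on $\eps$, and Fischer, Mitrovi\'c,
and Uitto~\cite{fmu} made that dependence polynomial. See Terao~\cite{terao} and
Chen~\cite{chen} for the subsequent improvements. Konrad, Naidu, Walton, and
Wang~\cite{knww} show that the auction algorithm of~\cite{alt} can need
$\Omega(1/\eps^2)$ iterations.

On the side of impossibility, Konrad and Naidu~\cite{kn} rule out ratios above
$8/9$ in two passes, and Liu, Naidu, Nguyen, and Sundaresan~\cite{lnns} show that
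ratio $1-\eps$ requires $\Omega(\log(1/\eps))$ passes.

\subsection{Organization of the Paper}
\Cref{sec:prelim} fixes notation and proves two lemmas. \Cref{sec:bip} treats
unweighted bipartite graphs. \Cref{sec:main} contains the main result, and
\Cref{sec:multi} derives the $(1-\eps)$-approximation. The appendices give the
two-pass algorithm and an extension to matroid intersection.

\section{Preliminaries}
\label{sec:prelim}
The input is a simple graph $G=(V,E)$ on $n$ vertices with integer weights
$1\le w(e)\le W$. It is unweighted if $W=1$. For a subgraph $H$, let $\mu(H)$ be
the largest weight of a matching in $H$, and fix a matching $M^*$ of weight
$\mu(G)$. An algorithm has ratio $\rho$ if it always returns a matching of weight
at least $\rho\,\mu(G)$. We write $x^+=\max\{x,0\}$. For a function $s$ on edges
and an edge set $N$, we write $s(N)=\sum_{e\in N}s(e)$.

Fix the number of passes $k$ and put $T=k+1$. Let $S_r$ be a sum of $r$
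independent uniformly random signs. It is standard that
$\E|S_r|=r\binom{2j}{j}4^{-j}$ for $r\in\{2j,2j+1\}$, and that
$\binom{2j}{j}4^{-j}\le1/\sqrt{\pi j}$. Hence
\begin{equation}\label{eq:rho}
  \rho_k = 1-\frac{\E|S_T|}{T}\ \ge\ 1-\sqrt{\frac{2}{\pi k}}\,.
\end{equation}
For real $d$, define
\[
  g_t(d)=\E\big[(d-t+S_{T-t})^+\big]\quad(0\le t\le T),\qquad
  q_t(d)=g_t(d)-g_{t+1}(d)\quad(0\le t\le k).
\]
In particular $g_T(d)=(d-T)^+$. A pair $(d,d')$ of nonnegative numbers is
\emph{$t$-open} if $d+d'<2t$ and $\max\{d,d'\}<T$. Otherwise it is
\emph{$t$-closed}. Every pair is $0$-closed, and a $t$-closed pair stays so when
its entries increase.

\begin{lem}\label{lem:walk}
Let $0\le t\le k$ and $\lambda_t=1-2q_t(0)$.
\begin{enumerate}
\item[(i)] If $\eta>0$ and $d+d'+\eta\le2t$, then
  $[g_t(d+\eta)-g_t(d)]+[g_t(d'+\eta)-g_t(d')]\le\eta$.
\item[(ii)] The function $q_t$ is nonnegative and nondecreasing, and
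  $q_t(d)\ge g_{t+1}(d+1)-g_{t+1}(d)$.
\item[(iii)] If $(d,d')$ is $t$-closed, then $q_t(d)+q_t(d')\ge1$.
\item[(iv)] We have $\lambda_t\ge0$ and $\lambda_0+\dots+\lambda_k=T\rho_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $g_t$ is convex and nondecreasing. Since $x^+-(-x)^+=x$ and the walk is
symmetric, $g_t(d)-g_t(2t-d)=d-t$ for all $d$ and all $0\le t\le T$. Subtracting
this identity at $d$ from the same identity at $d+\eta$ gives
\begin{equation}\label{eq:sym}
  [g_t(d+\eta)-g_t(d)]+[g_t(d'+\eta)-g_t(d')]=\eta
  \qquad\text{whenever }d+d'+\eta=2t.
\end{equation}
By convexity, decreasing $d'$ cannot increase the second bracket. This proves (i).

Conditioning on the first step of the walk gives
$g_t(d)=\frac12 g_{t+1}(d)+\frac12 g_{t+1}(d+2)$, so
\begin{equation}\label{eq:q}
  q_t(d)=\tfrac12\big(g_{t+1}(d+2)-g_{t+1}(d)\big).
\end{equation}
Part (ii) follows from the monotonicity and convexity of $g_{t+1}$.

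If $d+d'=2t$, apply \eqref{eq:sym} with $t+1$ in place of $t$ and with $\eta=2$.
By \eqref{eq:q} we get $q_t(d)+q_t(d')=1$, and monotonicity covers $d+d'>2t$. For
$x\ge T$ we always have $x-t-1+S_{T-t-1}\ge0$. So $g_{t+1}$ has slope $1$ on
$[T,\infty)$, and $q_t=1$ there. This proves (iii).

Finally, $q_t(0)\le q_t(t)=1/2$, and the sum in (iv) telescopes to
$T-2g_0(0)+2g_T(0)=T-\E|S_T|$.
\end{proof}

The second lemma is all that we need to know about odd sets.

\begin{lem}\label{lem:odd}
Let $H$ be a simple weighted graph and $b\ge1$ an integer. There are numbers
$y_v\ge0$ and $Z\ge0$ such that, with $s(uv)=(w(uv)-y_u-y_v)^+$,
\[
  \sum_v y_v+Z\le\Big(1+\frac1b\Big)\mu(H),\qquad s(H)\le bZ,\qquad
  s(N)\le Z\ \text{ for every matching }N\subseteq H.
\]
\end{lem}
\begin{proof}
By Edmonds' duality theorem~\cite{edmonds}, there are $y^0_v\ge0$ and $z_B\ge0$,
where $B$ ranges over the odd vertex sets of size at least $3$, such that
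\[
  y^0_u+y^0_v+\sum_{B\supseteq\{u,v\}}z_B\ge w(uv)\quad(uv\in H),\qquad
  \sum_v y^0_v+\sum_B \frac{|B|-1}{2}\,z_B=\mu(H).
\]
Put $y_v=y^0_v+\frac12\sum_{B\ni v,\,|B|>b}z_B$ and
$Z=\sum_{|B|\le b}\frac{|B|-1}{2}z_B$. The first inequality holds because
$|B|/(|B|-1)\le1+1/b$ when $|B|>b$. Also, $s(uv)$ is at most the sum of $z_B$
over the sets $B\supseteq\{u,v\}$ with $|B|\le b$. Such a set contains at most
$(|B|-1)/2$ edges of a matching and at most $b(|B|-1)/2$ edges of $H$.
\end{proof}

\section{A Simple Algorithm for Bipartite Graphs}
\label{sec:bip}
We begin with unweighted bipartite graphs, where the algorithm and its analysis
are short. \Cref{alg:bip} builds a multigraph $H$, and $d(v)$ is the degree of
$v$ in $H$.

\begin{algorithm}[ht]
\caption{$k$-pass algorithm for unweighted bipartite graphs}\label{alg:bip}
\begin{algorithmic}[1]
\State $H\gets\emptyset$, and $d(v)\gets0$ for all $v$
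\For{$t=1$ to $k$}
  \ForAll{edge $uv$ in pass $t$}
    \While{$(d(u),d(v))$ is $t$-open}
      \State Add a copy of $uv$ to $H$, and increase $d(u)$ and $d(v)$ by $1$.
    \EndWhile
  \EndFor
\EndFor
\State Return a maximum matching of $H$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bip}
\Cref{alg:bip} is a $k$-pass algorithm with ratio $\rho_k$ for unweighted
bipartite graphs. It stores at most $(k+1)n/2$ edges and needs $O(1)$ time per
stream edge.
\end{theorem}
\begin{proof}
Degrees never exceed $T$, which gives the space bound. The while loop adds
$\min\{T-d(u),\,T-d(v),\,\lceil t-(d(u)+d(v))/2\rceil\}^+$ copies, so it can be
carried out in one step.

Let $F$ be the number of edges of $H$, counted with multiplicity, and let
\[
  \Phi_t=F-\sum_v\big(g_t(d(v))-g_t(0)\big).
\]
Initially $\Phi_0=0$. We follow $\Phi_t$ during pass $t$ and switch to
$\Phi_{t+1}$ when the pass ends, regarding the start as the end of a pass $0$.

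A copy added in pass $t$ has $d(u)+d(v)+1\le2t$. By Lemma~\ref{lem:walk}(i),
adding it does not decrease $\Phi_t$. At the end of pass $t$, the degrees of the
endpoints of every edge of $G$ form a $t$-closed pair. By
Lemma~\ref{lem:walk}(ii) and (iii),
\[
  \Phi_{t+1}-\Phi_t=\sum_v\big(q_t(d(v))-q_t(0)\big)
  \ge\sum_{uv\in M^*}\big(q_t(d(u))+q_t(d(v))-2q_t(0)\big)\ge\lambda_t\,\mu(G).
\]
Summing over $t=0,\dots,k$ gives $\Phi_T\ge T\rho_k\,\mu(G)$ at the end. Since
degrees are at most $T$, we have $\Phi_T=F$. By K\H{o}nig's edge-coloring theorem
$H$ is a union of $T$ matchings, and one of them has at least $F/T$ edges.
\end{proof}

\section{Algorithm for Weighted General Graphs}
\label{sec:main}
We turn to the main result. Fix an integer $K\ge1$ and let $\delta=1/K$. The
degree of a vertex $v$ is replaced by its \emph{profile}, a nonincreasing
function $d_v$ on $(0,\infty)$ that is initially zero. We call $d_v(x)$ the
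\emph{load} of $v$ at \emph{level} $x$. Loads are multiples of $\delta$. A profile
vanishes beyond $W$ and is constant between consecutive integers, and we ignore
its values at the integers themselves. For a set $X$ of levels, $|X|$ is its total
length. When $W=1$, a profile is a single number.

An edge $e=uv$ links level $x$ of $u$ to level $w(e)-x$ of $v$, for
$0<x<w(e)$. Given $X\subseteq(0,w(e))$ and $\eta>0$, the operation
$\textsc{Push}(e,X,\eta)$ adds $\eta$ to $d_u(x)$ and to $d_v(w(e)-x)$ for each
$x\in X$, and then sorts both profiles into nonincreasing order. The
\emph{amount} of this push is $\eta|X|$.

\begin{obs}\label{obs:sort}
Sorting a profile leaves $\int\varphi(d_v(x))\,dx$ unchanged for every function
$\varphi$ with $\varphi(0)=0$, and does not decrease $\int_0^y d_v(x)\,dx$ for any
$y$. After a push, every profile is pointwise at least what it was before the
push.
\end{obs}

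The last statement holds because sorting preserves pointwise inequalities and the
old profile was already sorted.

\begin{algorithm}[ht]
\caption{$k$-pass algorithm for weighted general graphs}\label{alg:main}
\begin{algorithmic}[1]
\State $H\gets\emptyset$, and $d_v\gets0$ for all $v$
\For{$t=1$ to $k$}
  \ForAll{edge $e=uv$ in pass $t$ with $e\notin H$}
    \State $X\gets\{x\in(0,w(e)) : (d_u(x),\,d_v(w(e)-x))\text{ is $t$-open}\}$
    \If{$|X|>\delta\,w(e)$}
      \State Add $e$ to $H$ and call $\textsc{Push}(e,X,\delta)$.\label{line:light}
    \EndIf
  \EndFor
  \State After the pass, write $\Delta(d)=g_{t+1}(d+1)-g_{t+1}(d)$, and for each
  $e=uv\in H$ let
  \Statex \qquad\qquad $\gamma_e(x)=1-\Delta(d_u(x))-\Delta(d_v(w(e)-x))$ \ and \
  $\Gamma(e)=\int_0^{w(e)}\gamma_e(x)^+\,dx$.
  \State $N_t\gets$ a matching of $H$ that maximizes $\Gamma(N_t)$
  \ForAll{$e\in N_t$}
    \State Call $\textsc{Push}(e,\{x\in(0,w(e)):\gamma_e(x)>0\},1)$.\label{line:heavy}
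  \EndFor
\EndFor
\State Return a maximum weight matching of $H$.
\end{algorithmic}
\end{algorithm}

\subsection*{Setting up a potential to compare $\mu(H)$ with $\mu(G)$}
Let $F$ be the total amount of all pushes made so far, and let
\[
  \Phi_t=F-\sum_v\int_0^\infty\big(g_t(d_v(x))-g_t(0)\big)\,dx .
\]
Sorting does not affect $\Phi_t$. We bound the final value of $\Phi_T$ from below
in terms of $\mu(G)$, and from above in terms of $\mu(H)$.

\begin{lem}\label{lem:lower}
At the end of \Cref{alg:main}, $\Phi_T\ge(1-\delta)\,T\rho_k\,\mu(G)$.
\end{lem}
\begin{proof}
Initially $\Phi_0=0$. As before, we switch from $\Phi_t$ to $\Phi_{t+1}$ when pass
$t$ ends, just before the pushes along $N_t$. The start counts as the end of a
pass $0$, with $H$ and $N_0$ empty.

Consider a push on Line~\ref{line:light} in pass $t$. At each $x\in X$ the two
loads are multiples of $\delta$ whose sum is below $2t$, so their sum is at most
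$2t-\delta$. By Lemma~\ref{lem:walk}(i), the push does not decrease $\Phi_t$.

Now consider the end of pass $t$, and let $H$ and the profiles have their values
at that moment. The switch adds $\sum_v\int(q_t(d_v(x))-q_t(0))\,dx$ to the
potential, and every integrand here is nonnegative. The edges of $N_t$ are
disjoint, so by the definition of $\gamma_e$ their pushes add exactly
$\Gamma(N_t)$ to $\Phi_{t+1}$. Since $M^*\cap H$ is a matching of $H$, we have
$\Gamma(N_t)\ge\Gamma(M^*\cap H)$. For $e=uv\in M^*$ and $0<x<w(e)$, put
\[
  c_e(x)=q_t(d_u(x))+q_t(d_v(w(e)-x))-2q_t(0)\ \ge\ 0 .
\]
The switch and the pushes together add at least
\begin{equation}\label{eq:gain}
  \sum_{e\in M^*}\int_0^{w(e)}c_e(x)\,dx+\sum_{e\in M^*\cap H}\Gamma(e).
\end{equation}
We bound the contribution of each $e\in M^*$ to \eqref{eq:gain}.
\begin{itemize}
\item Suppose $e\in H$. Lemma~\ref{lem:walk}(ii) says that $q_t\ge\Delta$, so
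  $c_e(x)+\gamma_e(x)\ge\lambda_t$ for every $x$. The edge contributes at least
  $\lambda_t\,w(e)$.
\item Suppose $e\notin H$. If $t\ge1$, its $t$-open levels had total length at
  most $\delta\,w(e)$ when it arrived in pass $t$. Profiles only increase, so this
  is still true. If $t=0$, it has no open levels. At every other level
  $c_e(x)\ge\lambda_t$, by Lemma~\ref{lem:walk}(iii). The edge contributes at
  least $(1-\delta)\lambda_t\,w(e)$.
\end{itemize}
Thus \eqref{eq:gain} is at least $(1-\delta)\lambda_t\,\mu(G)$. Sum over
$t=0,\dots,k$ and apply Lemma~\ref{lem:walk}(iv).
\end{proof}

\begin{lem}\label{lem:upper}
At the end of \Cref{alg:main}, $\Phi_T\le(1+\delta)\,T\mu(H)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:odd} to the final graph $H$ with $b=K$, obtaining $y$, $Z$,
and $s$. Follow the quantity $L=\sum_v\int_0^{y_v}d_v(x)\,dx$ through the run.

In a call $\textsc{Push}(e,X,\eta)$ with $e=uv$, the levels $x\in X$ with $x>y_u$
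and $w(e)-x>y_v$ have total length at most $s(e)$. Every other level of $X$ adds
load below $y_u$ at $u$ or below $y_v$ at $v$. Sorting does not decrease $L$. So
the push increases $L$ by at least its amount minus $\eta\,s(e)$.

Each edge of $H$ is pushed exactly once on Line~\ref{line:light}, and the pushes
on Line~\ref{line:heavy} are along $k$ matchings of $H$. Therefore, at the end,
\[
  F\le L+\delta\,s(H)+\sum_{t=1}^k s(N_t)\le L+\delta KZ+kZ=L+TZ .
\]
Also $L\le T\sum_v y_v+\sum_v\int(d_v(x)-T)^+\,dx$. Hence
\[
  \Phi_T=F-\sum_v\int(d_v(x)-T)^+\,dx
  \le T\Big(\sum_v y_v+Z\Big)\le(1+\delta)\,T\mu(H).\qedhere
\]
\end{proof}

It remains to bound the space.

\begin{lem}\label{lem:space}
All loads stay below $T+1$. The graph $H$ has $O(nkK^2\log 2W)$ edges, and it has
$O(nkK)$ edges if $W=1$.
\end{lem}
\begin{proof}
Line~\ref{line:light} increases only loads that are below $T$. So does
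Line~\ref{line:heavy}, because $\Delta\ge0$ everywhere and $\Delta(d)=1$ for
$d\ge T$. This proves the first claim.

Fix a vertex $v$ and an integer $i\ge0$. The integral
$\int_0^{2^{i+1}}d_v(x)\,dx$ never decreases and stays below $(T+1)2^{i+1}$.
Storing an edge at $v$ with weight in $[2^i,2^{i+1})$ increases it by more than
$\delta^2 2^i$. So at most $2(T+1)K^2$ such edges are stored. If $W=1$, every
stored edge has $|X|=1$, so at most $(T+1)K$ edges are stored at $v$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $0<\eps<1$, and $K=\lceil2/\eps\rceil$. Then \Cref{alg:main} is a
deterministic $k$-pass algorithm with ratio $\rho_k-\eps$ for maximum weight
matching in general graphs. It uses $O(nk\eps^{-2}\log 2W)$ words of
$O(k+\log(nW/\eps))$ bits, or $O(nk/\eps)$ such words if $W=1$. Its running time
is polynomial in $n$, $k$, $1/\eps$, and $\log 2W$.
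\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[
  \mu(H)\ge\frac{1-\delta}{1+\delta}\,\rho_k\,\mu(G)\ge(\rho_k-\eps)\,\mu(G).
\]
Lemma~\ref{lem:space} bounds the size of $H$. It also shows that a profile takes
$O(kK)$ distinct values, so we store a profile as a list of $O(kK)$ integer
breakpoints. The sets $X$, the numbers $\Gamma(e)$, and the pushes are computed by
merging and sorting such lists. At multiples of $\delta$, the values of $g_t$ are
rationals with denominator $K2^T$, and they are computed from binomial
coefficients when needed. The matchings $N_t$ and the output are found by
Edmonds' algorithm, in polynomial time and $O(n+|H|)$ words.
\end{proof}

\section{Multi Pass Consequences}
\label{sec:multi}
The ratios $\rho_1,\rho_3,\rho_5,\rho_7,\rho_9$ are $1/2$, $5/8$, $11/16$,
$93/128$, and $193/256$. So five passes exceed $2/3$ and nine passes exceed $3/4$
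in weighted general graphs. For ratios close to $1$ we get the following.

\begin{theorem}\label{thm:eps}
Fix any constant $c>2/\pi$, for example $c=1$. For every $0<\eps<1$, a
$(1-\eps)$-approximate maximum weight matching of a general graph can be found
deterministically in $\lceil c/\eps^2\rceil$ passes, using
$O(n\eps^{-4}\log 2W)$ words of $O(\eps^{-2}+\log(nW))$ bits. For unweighted
bipartite graphs, $\lceil2/(\pi\eps^2)\rceil$ passes suffice.
\end{theorem}
\begin{proof}
Let $\beta=\sqrt{2/(\pi c)}<1$ and $k=\lceil c/\eps^2\rceil$. By \eqref{eq:rho},
$\rho_k\ge1-\beta\eps$. Apply \Cref{thm:main} with error $(1-\beta)\eps$. The
bipartite statement follows from \eqref{eq:rho} and \Cref{thm:bip}.
\end{proof}

\appendix
\section{Two Pass Algorithm for Weighted General Graphs}
\label{sec:two}
Since $\rho_2=\rho_1$, \Cref{thm:main} gains nothing from a second pass. Here we
apply the method of \Cref{sec:main} to the unweighted two-pass algorithm
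of~\cite{konrad,bksw,abr}. The first pass is that of Paz and
Schwartzman~\cite{ps}.

Let $K\ge100$ be a multiple of $10$ and $\delta=1/K$. Let $a$ be the largest
multiple of $\delta$ that is at most $\sqrt2-1$, and put $m=1-a$ and
$h=a/(1+a)$. Then
\[
  m+h\le0.9\qquad\text{and}\qquad\min\{m,\;m/2+h\}\ge2-\sqrt2-\delta .
\]

\begin{algorithm}[ht]
\caption{Two-pass algorithm for weighted general graphs}\label{alg:two}
\begin{algorithmic}[1]
\State $H_1,H_2\gets\emptyset$, and $p_v\gets0$, $d_v\gets0$ for all $v$
\ForAll{edge $e=uv$ in the first pass}
  \If{$p_u+p_v<(1-\delta)w(e)$}
    \State $r(e)\gets w(e)-p_u-p_v$. Add $r(e)$ to $p_u$ and $p_v$, and add $e$ to $H_1$.
  \EndIf
\EndFor
\State Level $x$ of $v$ is \emph{taken}, with capacity $a$, if $x<p_v$. Otherwise
it is \emph{free}, with capacity $1$.
\ForAll{edge $e=uv$ in the second pass}
  \State Let $X$ be the set of $x\in(0,w(e))$ such that exactly one of the two
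  linked levels is taken and both have load below their capacity.
  \If{$|X|>\delta\,w(e)$}
    \State Add $e$ to $H_2$ and call $\textsc{Push}(e,X,\delta)$, sorting taken and
    free levels separately.
  \EndIf
\EndFor
\State Return a maximum weight matching of $H=H_1\cup H_2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:two}
\Cref{alg:two} has ratio at least $2-\sqrt2-13\delta$ for maximum weight matching
in general graphs, and it stores $O(nK^2\log 2W)$ edges.
\end{theorem}
\begin{proof}
Observation~\ref{obs:sort} remains true when the two parts of a profile are sorted
separately, so $|H_2|$ is bounded as in Lemma~\ref{lem:space}. An edge $e\in H_1$
at $v$ arrives when $p_v<w(e)$ and raises $p_v$ by more than $\delta\,w(e)$. So
$H_1$ has $O(K)$ edges at $v$ in each weight range $[2^i,2^{i+1})$.

For the analysis we add two kinds of pushes, without sorting. Their loads are not
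counted in the profiles $d_v$.
\begin{itemize}
\item Each $e=uv\in H_1$ pushes height $m$ on the levels $(p_u,p_u+r(e))$ of $u$,
  which are linked to the levels $(p_v,p_v+r(e))$ of $v$. Here $p_u$ and $p_v$
  have their values just before $e$. These pushes put load exactly $m$ on every
  taken level.
\item After the second pass, each $e\in M^*\cap H_2$ pushes on every linked pair
  consisting of a taken level and a free level. If their loads in the profiles
  are $d$ and $d'$ respectively, the height is $\eta=\min\{h,\,a-d,\,1-d'\}$.
\end{itemize}
The total load on any level is then at most $1$. Let $F$ be the total amount of
all pushes.

We first bound $F$ from below. The pushes of $H_1$ amount to $m/2$ per unit length
of taken levels. Every second-pass push has one taken end and one free end, and
$h/a+h=1$. So we may credit their amount by giving $hd/a$ to a taken level of
load $d$, and $hd'$ to a free level of load $d'$. Consider a pair of levels linked
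by $e\in M^*$. If both are taken, the pair receives at least $m$. If exactly one
is taken, it receives $m/2+hd/a+hd'$, plus $\eta$ if $e\in H_2$. This is at least
$m/2+h$ when either level is at capacity. It is also at least $m/2+h$ when
$e\in H_2$, for each of the three possible values of $\eta$. The remaining pairs
are those with two free levels, and those with $e\notin H_2$ that were in $X$ when
$e$ arrived. Each of these two sets has length at most $\delta\,w(e)$. Hence
\[
  F\ge(1-2\delta)(2-\sqrt2-\delta)\,\mu(G).
\]

For the upper bound, apply Lemma~\ref{lem:odd} to $H$ with $b=K/10$. For
$e=uv\in H_1$, let $r'(e)$ be the length of its pushed levels $x$ with $x>y_u$ and
$w(e)-x>y_v$. The argument of Lemma~\ref{lem:upper} gives
\[
  F\le\sum_v y_v+m\,r'(H_1)+\delta\,s(H_2)+h\,s(M^*\cap H_2).
\]
We claim that $r'(H_1)\le Z$. Go through the edges with $r'>0$ from last to first,
building a matching $N$ greedily, and charge each rejected edge to a later
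adjacent edge of $N$. Take $e=uv\in N$, and let $p_u,p_v$ have their values just
before $e$. Earlier edges at $u$ use disjoint levels below $p_u$, so their values
$r'$ add up to at most $(p_u-y_u)^+$. The same holds at $v$. Also
$r'(e)\le w(e)-\max\{p_u,y_u\}-\max\{p_v,y_v\}$. These three bounds add up to
$w(e)-y_u-y_v\le s(e)$. So $r'(H_1)\le s(N)\le Z$, as claimed. Therefore
\[
  F\le\sum_v y_v+\Big(m+\frac1{10}+h\Big)Z\le\sum_v y_v+Z\le(1+10\delta)\,\mu(H).
\]
The two bounds on $F$ give the theorem.
\end{proof}

\section{Matroid Intersection}
\label{sec:matroid}
\Cref{alg:bip} extends to two matroids on a common ground set, whose elements
arrive in a stream and which are accessed through independence oracles. For
$a\in\{1,2\}$, keep $T$ independent sets $I^a_1,\dots,I^a_T$ of matroid $a$, all
initially empty. Let $d_a(e)$ be the largest $i\in\{0,\dots,T\}$ such that each of
$I^a_1,\dots,I^a_i$ spans $e$. When $e$ arrives in pass $t$, repeat the following
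while $(d_1(e),d_2(e))$ is $t$-open: add $e$ to $I^1_{d_1(e)+1}$ and to
$I^2_{d_2(e)+1}$. Return a largest common independent set of stored elements.

\begin{theorem}
This algorithm makes $k$ passes, has ratio $\rho_k$ for unweighted matroid
intersection, and stores at most $(k+1)|I^*|$ elements, where $I^*$ is an optimal
solution.
\end{theorem}
\begin{proof}
Let $F$ be the number of iterations of the loop so far, and let
\[
  \Phi_t=F-\sum_{a=1}^2\sum_{i=1}^T|I^a_i|\,\big(g_t(i)-g_t(i-1)\big).
\]
By Lemma~\ref{lem:walk}(i), $\Phi_t$ does not decrease during pass $t$. The
numbers $d_a(e)$ only increase, so every element has a $t$-closed pair at the end
of the pass. The set $I^a_i$ spans at most $|I^a_i|$ elements of $I^*$. Hence
\[
  \Phi_{t+1}-\Phi_t=\sum_{a,i}|I^a_i|\,\big(q_t(i)-q_t(i-1)\big)
  \ge\sum_{e\in I^*}\sum_a\big(q_t(d_a(e))-q_t(0)\big)\ge\lambda_t|I^*|.
\]
So $F=\Phi_T\ge T\rho_k|I^*|$ at the end. The vector of multiplicities of the
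stored elements, divided by $T$, lies in the independence polytopes of both
matroids. By Edmonds~\cite{edmonds70}, the intersection of these polytopes is the
convex hull of the common independent sets. The stored elements therefore contain
a common independent set of size at least $F/T$. This gives the ratio, and it also
gives $F\le T|I^*|$.
\end{proof}

\end{document}
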